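# Prescribing the spectrum of a diffusion by changing its drift in a small ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta+b_0\cdot\nabla$ generate a diffusion on a closed manifold of dimension $d\ge2$, and let $\omega$ be an arbitrarily small ball. Let $\Lambda$ be a multiset in the open right half-plane, invariant under conjugation, with finitely many points in each half-plane $\{\operatorname{Re}z\le R\}$. We change the drift inside $\omega$, keeping it smooth except at one point, so that the entire nonzero spectrum of the generator becomes $-\Lambda$. The semigroup remains compact. The set $\Lambda$ may be empty, in which case the diffusion converges to equilibrium faster than any exponential. We also show that a smooth change of the drift inside $\omega$ can make the spectral gap arbitrarily large.

## 1. Introduction

Which sets of complex numbers are spectra of diffusions? For reversible processes, inverse problems of this kind have a long history. Colin de Verdière [7] prescribed any finite part of the Laplace spectrum in dimension at least three by varying the metric. Jammes [14] treated Witten Laplacians on differential forms. Hempel, Seco and Simon [12] prescribed the essential spectrum of Neumann Laplacians on rough domains.

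Less is known without reversibility. Boyle and Handelman [6] characterized the nonzero spectra of primitive matrices. For diffusions, Bony and Michel [4] constructed generators whose spectral gap is attained at non-real eigenvalues or at a Jordan block.

A related question is how far a drift can increase the spectral gap [13, 8, 16]. Consider Brownian motion on a closed manifold $M$, and allow the drift to act only in a small ball $\omega$. The two classical families of drifts then meet an obstruction.

- For a gradient drift, the min–max principle bounds the gap by the second Dirichlet eigenvalue of $M\setminus\overline\omega$.
- For a divergence-free drift $b$, the gap of $\Delta+cb\cdot\nabla$ diverges as $c\to\infty$ if and only if $b\cdot\nabla$ has no nonconstant eigenfunction in $H^1$ [11]. This criterion fails as soon as $b$ vanishes on an open set.

We show that general drifts meet no obstruction. A smooth drift supported in $\omega$ can make the gap as large as desired. If the drift may be singular at one point, it can produce every spectrum compatible with Perron–Frobenius theory and compactness. The metric and the dynamics outside $\omega$ are left untouched. We know of no earlier result that prescribes the entire spectrum of a diffusion generator, or that obtains an arbitrary gap from a localized drift.

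The proof treats the ball as a feedback device. Near a point $p\in\omega$ we place tiny traps, each of which holds the particle for a random time and then returns it. The law of this time is chosen to cancel the unwanted eigenvalues in a vertical strip and to create the desired ones.

Several ingredients come from earlier work. Assigning zeros by interpolation with a zero-free factor, subject to a sign condition on the real axis, is classical in control theory [22]. Absorbing signed terms into a dominant positive exponential comes from the theory of phase-type laws and positive realizations [18, 3]. The passage from a graph to a differential operator is in the spirit of [7] and of high-contrast network approximations [5], and the formula used along the edges is that of Scharfetter and Gummel [20].

## 2. Model and result

### 2.1. Model

Let $M$ be a closed connected smooth Riemannian manifold of dimension $d\ge2$. Fix a smooth vector field $b_0$, an open set $\omega\subset M$ and a point $p\in\omega$. Integrals are taken against the Riemannian volume unless stated otherwise.

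Let $m>0$ be a smooth integrable function on $M\setminus\{p\}$. Let $J$ be a smooth divergence-free field on $M\setminus\{p\}$, and let $\beta$ be a smooth field on $M$. These data define the drift
$$b=\frac{\nabla m+J}{m}+\beta .$$
Write
$$\|u\|_2^2=\int m|u|^2,\qquad \mathcal E(u)=\int m|\nabla u|^2,\qquad \|u\|^2=\mathcal E(u)+\|u\|_2^2 .$$
Let $\mathcal H(m)$ be the space of $u\in H^1_{\rm loc}(M\setminus\{p\})$ with $\|u\|<\infty$. Let $\mathcal T$ be the space of functions in $H^1(M)$ that are constant near $p$. For $u\in\mathcal H(m)$ and $v\in\mathcal T$, define the bilinear form
$$a(u,v)=\int\big(m\nabla u\cdot\nabla v+u\,J\cdot\nabla v-m(\beta\cdot\nabla u)v\big).$$

The operator $A$ on $L^2(m)$ is defined as follows: $Au=f$ if $u\in\mathcal H(m)$ and $a(u,v)=\int mfv$ for every $v\in\mathcal T$. Thus
$$Au=-\Delta u-b\cdot\nabla u\quad\text{on }M\setminus\{p\},$$
and no mass is created or lost at $p$. If $m$ and $J$ are smooth on all of $M$ and $m>0$, then $A$ is the usual elliptic operator, since points have zero capacity.

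### 2.2. Main result

A multiset $\Lambda\subset\{\operatorname{Re}z>0\}$ is *admissible* if it is invariant under conjugation and has finitely many elements, counted with multiplicity, in each half-plane
$$\mathbb H(R):=\{\operatorname{Re}z\le R\}.$$
It may be infinite, finite or empty.

**Theorem 2.1.** *For every admissible $\Lambda$ there exist $(m,J,\beta)$ with the following properties.*

1. *The drift $b$ is smooth on $M\setminus\{p\}$ and equals $b_0$ outside a compact subset of $\omega$.*
2. *The operator $-A$ generates a positivity preserving semigroup on $L^2(m)$. It satisfies $e^{-tA}1=1$, and $e^{-tA}$ is compact for $t>0$.*
3. *The spectrum of $A$, counted with algebraic multiplicity, is $\{0\}\cup\Lambda$.*

**Theorem 2.2.** *For every $R>0$ there is a smooth vector field $b$ on $M$, equal to $b_0$ outside a compact subset of $\omega$, such that the simple eigenvalue $0$ is the only eigenvalue of $-\Delta-b\cdot\nabla$ in $\mathbb H(R)$.*

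**Remark 2.3.** Admissibility is necessary for every irreducible compact Markov semigroup; see [17, Chapter C-III]. The singular point cannot be removed from Theorem 2.1, because the eigenvalues of a smooth operator $-\Delta-b\cdot\nabla$ obey Weyl's law [1].

### 2.3. Example

Take the round sphere $\mathbb S^2$, $b_0=0$ and $\Lambda=\varnothing$. The resulting diffusion is Brownian motion outside $\omega$, and its generator has no nonzero eigenvalue. By the spectral mapping theorem for compact semigroups [10], there is a probability measure $\pi$ such that, for every $R>0$,
$$\|e^{-tA}f-\pi(f)\|_2\le C_R\,e^{-Rt}\,\|f\|_2,\qquad t\ge0 .$$
We obtain no bound on $C_R$. The statement concerns the asymptotic rate, which for non-reversible processes must be distinguished from the relaxation time [9].

### 2.4. Outline of the article

Section 3 derives Theorem 2.1 from four propositions, which are proved in Sections 4–7. Theorem 2.2 is proved at the end of Section 7. The appendix contains the basic facts on the forms $a$.

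## 3. Proof of Theorem 2.1

### 3.1. Plants

Choose coordinates $x$ centered at $p$ in which the metric is Euclidean at $p$, and write $B_r=\{|x|<r\}$. Fix $r_0$ with $\overline{B_{2r_0}}\subset\omega$, and an open ball $O$ with $\overline O\subset\omega\setminus\overline{B_{2r_0}}$.

Let $m^*$ be the invariant density of $\Delta+b_0\cdot\nabla$. Then $J^*=m^*b_0-\nabla m^*$ is divergence-free. We modify $(m^*,J^*)$ in a compact subset of $B_{2r_0}$ to obtain $(m_0,J_0)$, with $J_0$ divergence-free and
$$m_0\,d{\rm vol}=|x|^{1-d}\,dx,\qquad J_0=0\qquad\text{on }B_{r_0}.$$
For $J_0$, write the closed $(d-1)$-form associated with $J^*$ as an exact form on the ball, and cut off its primitive.

In polar coordinates $m_0\,d{\rm vol}=dr\,d\theta$. The point $p$ therefore has positive capacity, and it will serve as the entrance to the traps.

**Definition 3.1.** A *plant* is a triple $X=(m,J,\beta)$ such that $(m,J)=(m_0,J_0)$ outside a compact subset of $B_{r_0}\cap\{x_1>0\}$, the field $\beta$ is supported in $O$, and $|\beta|\le1$.

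Let $S^-=\{\theta\in\mathbb S^{d-1}:\theta_1<0\}$ and $[u]=\sup_{r\le r_0}\|u(r\,\cdot)\|_{L^2(S^-)}$. Let $m$ be any weight equal to $m_0$ on $B_{r_0}\cap\{x_1<0\}$. Integration along rays gives
$$\|u(r\,\cdot)-u(r'\cdot)\|^2_{L^2(S^-)}\le C|r-r'|\,\mathcal E(u),\qquad [u]\le C\|u\|. \tag{3.1}$$
If $I\subset B_r$ is a union of spheres $\{|x|=r'\}$ on which $m=m_0$, the Poincaré inequality on these spheres then gives
$$\int_I m|u|^2\le Cr\,\|u\|^2. \tag{3.2}$$
The constants do not depend on $m$.

All plants have the same space $\mathcal H=\mathcal H(m_0)$, and each $u\in\mathcal H$ has a value $u(p)$. Put $T_z(u,v)=a(u,v)-z\int muv$. The *killed eigenvalues* of $X$ are the eigenvalues of the form $a$ restricted to $\{u(p)=0\}$.

If $z$ is not a killed eigenvalue, let $u_z$ be the solution of
$$u_z(p)=1,\qquad T_z(u_z,v)=0\quad\text{whenever } v(p)=0,$$
and set
$$F(z)=T_z(u_z,1).$$
We call a function $f$ *real* if $f(\bar z)=\overline{f(z)}$.

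**Lemma 3.2.** *Let $X$ be a plant and let $\nu>0$.*

1. *The space $\mathcal T$ is dense in $\mathcal H$, and $\mathcal H\subset L^2(m)$ is compact. The form $a$ is bounded on $\mathcal H$, and*
$$\operatorname{Re}a(u,\bar u)\ge\tfrac12\mathcal E(u)-\tfrac12\|u\|_2^2. \tag{3.3}$$
2. *There are real holomorphic functions $\chi,\chi^\circ$ near $\mathbb H(\nu)$ with $F=\chi/\chi^\circ$. Their zeros are, respectively, the eigenvalues and the killed eigenvalues, with algebraic multiplicities.*
3. *There are $c,L>0$, depending only on $\nu$, on $\int m$ and on a bound for $a$, such that for $z\in\mathbb H(\nu)$ with $|z|\ge L$,*
$$\chi(z)\chi^\circ(z)\neq0,\qquad c|z|^{1/2}\le|F(z)|\le|z|/c .$$

The proof is in the appendix. We say that $X$ is *regular* on $\mathbb H(\nu)$ if $\chi$ and $\chi^\circ$ have no common zero there. In that case the eigenvalues in $\mathbb H(\nu)$ are the zeros of $F$, and the killed eigenvalues are its poles. Since constants are eigenfunctions, a regular plant has $F(0)=0$.

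For meromorphic $F,G$, let $\operatorname{dist}_\nu(F,G)$ be the supremum over $\mathbb H(\nu)$ of the chordal distance between $F(z)$ and $G(z)$. We use two elementary facts.

**(P1)** Suppose that $(\chi_n,\chi_n^\circ)\to(\chi,\chi^\circ)$ locally uniformly on $\mathbb H(\nu)$, and that the limit pair has no common zero. Suppose also that, as $|z|\to\infty$ and uniformly in $n$, $\chi_n^\circ\ne0$ and $\chi_n/\chi_n^\circ\to\infty$. Then $(\chi_n,\chi_n^\circ)$ has no common zero for large $n$, and the quotients converge in $\operatorname{dist}_\nu$.

**(P2)** Suppose that $\operatorname{dist}_\nu(F_n,F)\to0$, that $F\to\infty$ at infinity, and that $F$ has no zero on $\{\operatorname{Re}z=\nu\}$. Then, by Hurwitz's theorem, the zeros of $F_n$ in $\mathbb H(\nu)$ converge to those of $F$, with multiplicities.

### 3.2. Controllers

Fix $0<\nu<\nu'$. A *$(\nu,\nu')$-perturbation* is a real meromorphic function $E$ on some half-plane $\{\operatorname{Re}z<\rho\}$, $\rho>\nu'$, such that:

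- $E=O(|z|^{-2})$ at infinity and $E=O(|z|^2)$ at $0$;
- $E$ has finitely many poles, all simple and lying in the real interval $(\nu,\nu')$.

Put $|E|_\nu=\sup_{\mathbb H(\nu)}(1+|z|)^2|E(z)|$. A *$(\kappa,\nu,\nu')$-controller*, where $\kappa>0$, is a function
$$\Phi=\Phi_{\kappa,\nu}+E,\qquad \Phi_{\kappa,\nu}(z)=-\frac{\kappa\nu z}{\nu-z},\qquad |E|_\nu<\frac{\kappa\nu^2}4,$$
where $E$ is such a perturbation. The function $\Phi_{\kappa,\nu}$ describes a trap of mass $\kappa$ with exponential holding time of rate $\nu$.

The first proposition assigns the zeros in a strip.

**Proposition 3.3.** *Let $F$ be real and meromorphic on $\{\operatorname{Re}z<\rho\}$, $\rho>\nu'$, with finitely many zeros and poles. Assume that $F(0)=0$, that $F=O(|z|)$ at infinity, and that $\nu'$ is not a pole. Let $\Lambda'$ be a finite conjugation-invariant multiset in $\{\nu<\operatorname{Re}z<\nu'\}$ containing no pole of $F$.*

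*For every $\epsilon>0$ there is a $(\nu,\nu')$-perturbation $E$, with $|E|_\nu<\epsilon$ and with no pole in common with $F$, such that:*

1. *$F+E$ and $F$ have the same zeros in $\mathbb H(\nu)$;*
2. *the zeros of $F+E$ in $\{\nu<\operatorname{Re}z\le\nu'\}$ are exactly $\Lambda'$;*
3. *$(F+E)(\nu')\in(-\infty,0)$.*

The second makes all eigenvalues visible from $p$.

**Proposition 3.4.** *Let $X$ be a plant with $\sup|\beta|<1$ for which $0$ is not a killed eigenvalue, and let $Z\subset\mathbb H(\nu')$ be finite. There is $\beta'\in C_c^\infty(O)$, arbitrarily small in any given $C^k$ norm, such that $(m,J,\beta+\beta')$ is regular on $\mathbb H(\nu')$ and has no killed eigenvalue in $Z$.*

The third realizes a controller by a drift.

**Proposition 3.5.** *Let $X$ be regular on $\mathbb H(\nu')$. Let $\Phi$ be a $(\kappa,\nu,\nu')$-controller none of whose poles is a killed eigenvalue of $X$, and let $\epsilon>0$. There is a plant $X'$, regular on $\mathbb H(\nu')$, such that*
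$$\operatorname{dist}_{\nu'}(F',F+\Phi)<\epsilon .$$
*It differs from $X$ only in a compact subset of a shell $\Sigma=\{s<|x|<2s\}$ with $s<\epsilon$. Moreover, for every $u\in H^1_{\rm loc}(M\setminus\{p\})$,*
$$\int_\Sigma m'|u|^2\le C_0\Big(\frac1\nu\int_\Sigma m'|\nabla u|^2+\kappa\,[u]^2\Big), \tag{3.4}$$
*where $C_0$ depends only on $d$.*

The fourth allows us to insert infinitely many traps.

**Proposition 3.6.** *Let $X_j=(m_j,J_j,\beta_j)$, $j\ge1$, be plants with $(m_1,J_1)=(m_0,J_0)$ and $\beta_j\to\beta$ in $C^\infty$. Suppose that $(m_{j+1},J_{j+1})$ differs from $(m_j,J_j)$ only in a compact subset of $\Sigma_j=\{s_j<|x|<2s_j\}$, where $s_1<r_0/4$ and $s_{j+1}<s_j/8$. Suppose that $m_{j+1}$ satisfies (3.4) on $\Sigma_j$ with constants $\nu_j\to\infty$ and $\sum\kappa_j<\infty$.*

*Then the limit $(m,J,\beta)$ satisfies assertion 2 of Theorem 2.1. The eigenvalues of $X_j$ converge to those of the limit on bounded sets, with algebraic multiplicities.*

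### 3.3. The induction

Let $X_0=(m_0,J_0,0)$. For this plant, $\operatorname{Re}a(u,\bar u)=\mathcal E(u)$ and $a(u,1)=0$. Hence $\mathbb H(0)$ contains no killed eigenvalue and no eigenvalue other than $0$. Moreover $F_0(z)=-z\int m_0u_z$, so that $F_0'(0)=-\int m_0<0$.

Choose $\nu_1>0$ so small that $\mathbb H(\nu_1)$ contains no point of $\Lambda$, no killed eigenvalue and no nonzero eigenvalue, and so that $F_0(\nu_1)<0$. Then choose $\nu_1<\nu_2<\cdots\to\infty$, avoiding the real parts of the points of $\Lambda$. Put
$$\Lambda_j=\Lambda\cap\mathbb H(\nu_{j+1}),\qquad P_j(z)=\prod_{\lambda\in\Lambda_j}(z-\lambda).$$

We construct plants $X_j$ and functions $\Phi_j$. Here $\Phi_0=0$, and $\Phi_j$ is a $(\kappa_j,\nu_j,\nu_{j+1})$-controller for $j\geq1$. They will satisfy:

**(I1)** $X_j$ is regular on $\mathbb H(\nu_{j+1})$, and no pole of $\Phi_j$ is a killed eigenvalue of $X_j$.

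**(I2)** The zeros of $G_j:=F_j+\Phi_j$ in $\mathbb H(\nu_{j+1})$ are exactly $\{0\}\cup\Lambda_j$, and $G_j(\nu_{j+1})\in(-\infty,0)$.

Both hold for $j=0$. Assume them for some $j$, and write $\nu=\nu_{j+1}$, $\nu'=\nu_{j+2}$.

Fix $N>\nu'+1$. If $f$ is real and holomorphic near $\Lambda_j$, there is a unique real polynomial $q$ of degree less than $\deg P_j$ such that
$$\mathsf I[f]:=\frac{z^2q(z)}{(N-z)^{\deg P_j+3}}$$
agrees with $f$ modulo $P_j$. The function $\mathsf I[f]$ is a perturbation without poles, and it depends linearly on finitely many derivatives of $f$ at $\Lambda_j$. If $\Lambda_j$ is empty, then $\mathsf I[f]=0$.

**Step 1. Making room for the next trap.** For small $\kappa>0$, put $E'=-\mathsf I[\Phi_{\kappa,\nu}]$, which is $O(\kappa)$. If $j\ge1$ and $\kappa$ is small, $\Phi_j+E'$ is still a controller. Consider
$$\widetilde G=G_j+E'+\Phi_{\kappa,\nu}.$$
This function is divisible by $zP_j$.

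On a small fixed disc around $\nu$ we have $\operatorname{Re}G_j\le-c<0$. On $\mathbb H(\nu)\setminus\{\nu\}$,
$$\operatorname{Re}\Phi_{\kappa,\nu}=\kappa\nu-\operatorname{Re}\frac{\kappa\nu^2}{\nu-z}\le\kappa\nu .$$
So, for small $\kappa$, $\widetilde G$ has no zero in the part of this disc that lies in $\mathbb H(\nu)$. On the rest of $\mathbb H(\nu)$ we have $\widetilde G-G_j=O(\kappa)$ uniformly. By Rouché's theorem, the zeros of $\widetilde G$ in $\mathbb H(\nu)$ are exactly $\{0\}\cup\Lambda_j$.

Fix $\kappa=\kappa_{j+1}\le2^{-j}$ with these properties. We also require that $(G_j+E')(\nu)$ be negative, and that the zeros of $G_j+E'$ in $\mathbb H(\nu)$ match $\{0\}\cup\Lambda_j$ to within less than $1/(j+1)$.

**Step 2. Building the current trap.** Apply Proposition 3.5 to $X_j$ and $\Phi_j+E'$; this is skipped if $j=0$. Then apply Proposition 3.4 with $Z=\Lambda_{j+1}\cup\{\nu'\}$ and $\|\beta'\|_{C^j}\le2^{-j-2}$.

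The characteristic functions depend continuously on $\beta'$ (see the appendix). By (P1), we obtain a plant $X_{j+1}$, regular on $\mathbb H(\nu')$, with
$$\operatorname{dist}_\nu(F_{j+1},G_j+E')$$
as small as we wish. In particular $\nu$ is not a killed eigenvalue. By (P2) we may also assume:

**(I3)** The eigenvalues of $X_{j+1}$ in $\mathbb H(\nu_{j+1})$ match $\{0\}\cup\Lambda_j$ to within $1/(j+1)$, with multiplicities.

Define
$$E''=-\mathsf I[F_{j+1}+\Phi_{\kappa,\nu}],\qquad \widehat F=F_{j+1}+\Phi_{\kappa,\nu}+E''.$$
As the approximation improves, $E''\to0$, because $\widetilde G$ is divisible by $P_j$. Also $\operatorname{dist}_\nu(\widehat F,\widetilde G)\to0$, because $G_j+E'$ is finite at the pole $\nu$.

We may thus assume that $|E''|_\nu<\kappa\nu^2/8$ and that $\widehat F$ has exactly $1+\deg P_j$ zeros in $\mathbb H(\nu)$. Since $\widehat F$ is divisible by $zP_j$, these zeros are $\{0\}\cup\Lambda_j$.

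**Step 3. Designing the next trap.** Apply Proposition 3.3 to $\widehat F$, with $\Lambda'=\Lambda_{j+1}\setminus\Lambda_j$ and $\epsilon=\kappa\nu^2/8$. Its hypotheses follow from Lemma 3.2 and the choice of $Z$. Let $E$ be the resulting perturbation, and set
$$\Phi_{j+1}=\Phi_{\kappa,\nu}+E''+E .$$
This is a $(\kappa_{j+1},\nu_{j+1},\nu_{j+2})$-controller. Every killed eigenvalue of $X_{j+1}$ in $\mathbb H(\nu')$ is a pole of $\widehat F$, and hence not a pole of $E$. So (I1) and (I2) hold for $j+1$.

### 3.4. Conclusion

In Step 2 the shells can be chosen with $s_1<r_0/4$ and $s_{j+1}<s_j/8$. Proposition 3.6 then applies and gives assertion 2. Assertion 3 follows from (I3) and the convergence of the eigenvalues.

The shells accumulate only at $p$, and all modifications are supported in $\overline{B_{2r_0}}\cup\overline O$. This gives assertion 1. $\square$

## 4. Proof of Proposition 3.3

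Decrease $\rho$ so that $F$ has no pole in $\{\nu'<\operatorname{Re}z<\rho\}$, and fix $N>\rho$.

**Step 1. A rational factor.** There is a real rational function $h$, with $h(\infty)=1$, such that:

- in the strip $\{\nu<\operatorname{Re}z\le\nu'\}$, the product $Fh$ has exactly the zeros $\Lambda'$ and the same poles as $F$;
- outside the strip, $h$ has no zero or pole except possibly at $N$.

Multiplying $h$ by $(N-z)/(\tau-z)$, with $\tau\in(\nu,\nu')$, reverses its sign on $(\tau,\nu']$ and preserves it to the left of $\tau$. Go through the real poles of $F$ in $(\nu,\nu')$, and finally the point $\nu'$, from left to right. When necessary, insert such a factor with $\tau$ just to the left of the current point. In this way we arrange that
$$h>0\ \text{ at every real pole of }F\text{ in }(\nu,\nu'),\qquad (Fh)(\nu')<0 .$$
We take the points $\tau$ distinct, outside $\Lambda'$, and different from the zeros and poles of $F$.

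**Step 2. A zero-free factor.** The map $s=1/(N-z)$ sends $\mathbb H(\nu)\cup\{\infty\}$ onto a closed disc $\mathbb D$ with real center. Near $\mathbb D$, let $f$ be the branch of $-\log h$ that vanishes at $s=0$. Near the image of each pole of $F$ in the strip, let $f$ be a branch of $-\log h$. By Step 1, these branches can be chosen so that $f$ is real.

Let $q(s)$ be a real polynomial that vanishes:

- to order three at $s=0$;
- to order one at the image of $z=0$;
- at the image of each pole of $F$, to the order of that pole.

Let $H$ be the real Hermite interpolation polynomial for which $(f-H)/q$ is holomorphic at the zeros of $q$. Given $\eta>0$, choose a real polynomial $H_1$ within $\eta$ of $(f-H)/q$ on $\mathbb D$. Put
$$W=H+qH_1,\qquad E=F\,(he^{W}-1).$$

Then $he^W-1=e^{W-f}-1$ is divisible by $q$, and it is bounded by $C\eta|q|$ on $\mathbb D$ for $\eta\le1$. Consequently $E$ is holomorphic at the poles of $F$, is $O(|z|^2)$ at $0$, is $O(|z|^{-2})$ at infinity, and satisfies $|E|_\nu\le C\eta$.

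Finally, $F+E=Fhe^W$, and $e^W$ has no zeros and is positive on the real axis. Thus the only poles of $E$ are simple poles at the points $\tau$, and assertions 1–3 hold. $\square$

## 5. Proof of Proposition 3.4

We use the matrices $K(z)$ and $K^\circ(z)$, of sizes $n+1$ and $n$, and the lifts $u_\xi,v_\zeta$ defined in the appendix. Recall that $\chi=\det K$ and $\chi^\circ=\det K^\circ$.

Given real fields $\beta_1,\dots,\beta_l\in C_c^\infty(O)$, let $K(z,t)$ be the matrix associated with $\beta+\sum t_i\beta_i$, for small $t\in\mathbb C^l$. It is holomorphic in $(z,t)$, and
$$\zeta\cdot\partial_{t_i}K\,\xi=-\int m\,(\beta_i\cdot\nabla u_\xi)\,v_\zeta. \tag{5.1}$$

**Step 1. Reduction to three systems.** If $\det K=\det K^\circ=0$, then one of the systems
$$\text{(i)}\ \ K(z,t)(0,\xi)=0,\qquad\qquad\text{(ii)}\ \ K(z,t)^{\mathsf T}(0,\xi)=0$$
has a solution $[\xi]\in\mathbb P^{n-1}(\mathbb C)$. Indeed, if $K^\circ$ has corank at least two, the first row of $K$ annihilates some vector of its kernel. If the corank is one, then $\det K$ is a nonzero multiple of the product of two pairings: the first row with the right null vector, and the first column with the left null vector.

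Similarly, $z\in Z$ is a killed eigenvalue exactly when the system
$$\text{(iii)}\ \ K^\circ(z,t)\xi=0$$
has a solution. In all three cases $z$ is a killed eigenvalue, so $z\ne0$ at $t=0$.

**Step 2. Transversality.** We claim that the $\beta_i$ can be chosen so that each system has surjective differential in $(t,\xi)$ at all its solutions with $t=0$ and $z\in\mathbb H(\nu')$.

Suppose that $\zeta\neq0$ annihilates the differential in $\xi$. Lift the solution and $\zeta$. This gives nonzero functions $u,v$ that solve $(A-z)u=0$ and the transposed equation, respectively, on the connected set $M\setminus\{p\}$.

By the unique continuation theorem of Aronszajn [2], neither function vanishes on an open set. Since $z\ne0$, $u$ is not constant on any open set either. Therefore $v\nabla u\not\equiv0$ on $O$, and the integral in (5.1) is nonzero for some real field in $C_c^\infty(O)$.

The set of the relevant triples $(z,[\xi],[\zeta])$ is compact, by Lemma 3.2(3). So finitely many fields suffice, which proves the claim.

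**Step 3. Real parameters.** Near $t=0$, the solutions $(z,t,[\xi])$ of (i) and (ii), and the solutions $(t,[\xi])$ of (iii), form complex manifolds of dimension $l-1$. Their projections to $\mathbb C^l$ have measure zero.

At each of the finitely many common zeros of $\chi(\cdot,0)$ and $\chi^\circ(\cdot,0)$ in $\mathbb H(\nu')$, take the resultant of the two Weierstrass polynomials. Let $\mathcal R(t)$ be the product of these resultants and of the functions $\chi^\circ(z,t)$, $z\in Z$.

The function $\mathcal R$ is holomorphic near $0$, and its zeros lie in the null set above. So it does not vanish identically on any real neighborhood of $0$. Any sufficiently small real $t$ with $\mathcal R(t)\ne0$ gives the required field. $\square$

## 6. Proof of Proposition 3.5

We approximate the controller by a finite Markov chain, and then the chain by a drift. Throughout this section, $\alpha=\nu/2$ and $\mathbb H=\mathbb H(\nu')$.

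### 6.1. Markov chains

A *network* is a finite graph with vertex set $Y$, consisting of a tree and one further vertex $o$ adjacent to every vertex of the tree. It carries masses $\pi_i>0$ for $i\ne o$, with $\pi_o=0$. It also carries flows $c_{ik}\ge0$ along its oriented edges, satisfying $\sum_kc_{ik}=\sum_kc_{ki}$.

Let $(\mathbf L\xi)_i=\sum_kc_{ik}(\xi_i-\xi_k)$ and $\mathbf D=\operatorname{diag}(\pi)$. Write $\mathbf L^\circ,\mathbf D^\circ$ for these matrices with the index $o$ removed, and put
$$\Gamma(z)=\det(\mathbf L^\circ-z\mathbf D^\circ),\qquad |\pi|=\sum_i\pi_i .$$
The rows and columns of $\mathbf L$ sum to zero. Hence the Schur complement of $\mathbf L-z\mathbf D$ at $o$ is
$$\Psi(z)=-z|\pi|-z^2\,\pi\cdot(\mathbf L^\circ-z\mathbf D^\circ)^{-1}\pi. \tag{6.1}$$

**Lemma 6.1.** *Under the assumptions of Proposition 3.5, there is a network with the following properties.*

1. *All flows are positive, $|\pi|\le2\kappa$, and $c_{oi},c_{io}\ge\alpha\pi_i$ for $i\neq o$.*
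2. *The functions $(\chi+\Psi\chi^\circ)\Gamma$ and $\chi^\circ\Gamma$ have no common zero in $\mathbb H$.*
3. *$\operatorname{dist}_{\nu'}(F+\Psi,F+\Phi)<\epsilon$.*

*Proof.* **Step 1. A shift.** Suppose that a network has function $\Psi^\flat$. Adding $\alpha\pi_i$ to both $c_{oi}$ and $c_{io}$ replaces $\mathbf L^\circ$ by $\mathbf L^\circ+\alpha\mathbf D^\circ$. By (6.1), the new function is $\mathsf S\Psi^\flat$, where
$$(\mathsf Sf)(z)=-f'(0)\frac{\alpha z}{z-\alpha}+\Big(\frac z{z-\alpha}\Big)^2f(z-\alpha)$$
for $f$ vanishing at $0$. The singularity at $z=\alpha$ is removable.

Write $\Phi=\Phi_{\kappa,\nu}+E$ and define
$$E^\flat(w)=\frac{w^2E(w+\alpha)}{(w+\alpha)^2},\qquad \Phi^\flat=\Phi_{\kappa,\alpha}+E^\flat .$$
A direct computation gives $\mathsf S\Phi^\flat=\Phi$ and $-(\Phi^\flat)'(0)=\kappa$.

**Step 2. Positivity.** Set
$$\psi(t)=-\frac1{2\pi i}\int_{\operatorname{Re}w=\alpha}E^\flat(w)e^{-wt}\,dw .$$
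This function is real and continuous, and it vanishes for $t\le0$. It satisfies $|\psi(t)|\le|E|_\nu\,e^{-\alpha t}$.

By Laplace inversion and $E^\flat(0)=0$, for $\operatorname{Re}w<\alpha$,
$$\Phi^\flat(w)=\int_0^\infty(1-e^{wt})\varphi(t)\,dt,\qquad \varphi(t)=\kappa\alpha^2e^{-\alpha t}+\psi(t).$$
Since $|E|_\nu<\kappa\alpha^2$, we have $\varphi>0$.

Moving the contour to the right gives, for some $\rho'>\nu'-\alpha$,
$$\varphi(t)=\sum_{i=0}^Ik_ie^{-\gamma_it}+O(e^{-\rho't}).$$
Here $\gamma_0=\alpha<\gamma_1<\dots<\gamma_I$, the points $\gamma_i+\alpha$ are the poles of $\Phi$, all $k_i$ are nonzero, and $k_0=\kappa\alpha^2$.

**Step 3. A tree.** For large integers $T$ and $N$, put $a_i=k_ie^{-\gamma_iT}$ and $b_l=\int_{(l-1)/N}^{l/N}\varphi>0$. Define
$$\Psi^\flat_{T,N}(w)=\sum_{l=1}^{NT}b_l\Big[1-\Big(1-\frac wN\Big)^{-l}\Big]+\sum_{i=0}^Ia_i\Big[\frac1{\gamma_i}-\frac{(1-w/N)^{-NT}}{\gamma_i-w}\Big].$$
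We have the identity
$$\sum_{i=0}^I\frac{a_i}{\gamma_i-w}=\frac{a_0-\sum_{a_i<0}|a_i|}{\gamma_0-w}+\sum_{a_i<0}\frac{|a_i|(\gamma_i-\gamma_0)}{(\gamma_0-w)(\gamma_i-w)}+\sum_{i\ge1,\ a_i>0}\frac{a_i}{\gamma_i-w}. \tag{6.2}$$
For large $T$, all coefficients on the right are positive.

Build a rooted tree as follows. Start with a path of $NT$ vertices, each of rate $N$. To its last vertex attach a vertex of rate $\gamma_0$, and a vertex of rate $\gamma_i$ for each $i\ge1$ with $a_i>0$. To the vertex of rate $\gamma_0$ attach a vertex of rate $\gamma_i$ for each $a_i<0$.

Each vertex $k$ determines a cycle, which goes from $o$ to the root, along the tree to $k$, and back to $o$. By (6.2), $\Psi^\flat_{T,N}$ is a combination, with positive weights, of the functions
$$1-\prod\frac{\gamma}{\gamma-w},$$
where the product runs over the rates met along one such cycle.

Let $c$ be the sum of the cycle flows with these weights. Let $\pi_k$ be the total flow through $k$ divided by the rate of $k$. The matrix $\mathbf L^\circ$ is triangular, and successive elimination shows that this network has function $\Psi^\flat_{T,N}$.

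Apply the shift of Step 1. For large $N$, the zeros of $\Gamma$ in $\mathbb H$ are then exactly those of $D(z)=\prod_i(\gamma_i+\alpha-z)$.

**Step 4. Convergence.** As $N\to\infty$, $\Psi^\flat_{T,N}$ converges locally uniformly, after multiplication by $\prod_i(\gamma_i-w)$, to a function $\Phi_T^\flat$. This function is obtained from $\Phi^\flat$ by dropping the remainder $O(e^{-\rho't})$ from $\varphi$ for $t>T$. For fixed $T$, the functions $\Psi^\flat_{T,N}$ are bounded for large $|w|$ in $\mathbb H(\nu'-\alpha)$, uniformly in $N$. As $T\to\infty$, $\Phi_T^\flat-\Phi^\flat\to0$ uniformly on that half-plane. The map $\mathsf S$ preserves these properties, and $|\pi|\to\kappa$.

By hypothesis, the pair $\big((\chi+\Phi\chi^\circ)D,\ \chi^\circ D\big)$ has no common zero in $\mathbb H$. Also $F\to\infty$ at infinity. We may therefore apply (P1) twice, choosing first $T$ and then $N$.

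Finally, add a small constant to the flows in both directions along each edge of the tree. The polynomials $\Gamma$ and $\Gamma\Psi$ depend continuously on this constant, and $\Psi$ stays bounded at infinity. A third application of (P1) completes the proof. $\square$

### 6.2. Construction of the drift

Fix the network of Lemma 6.1. Tile $\mathbb R^d$, with coordinate $y$, by closed unit cubes, called cells. Choose:

- a cube $Q$ made of cells, and a shell $\mathcal A=\{L<|y|<2L\}$ with $Q\subset\mathcal A\cap\{y_1>0\}$;
- disjoint sets $V_i\subset Q$, $i\in Y$, each a union of cells connected through faces, with $V_o$ containing the boundary layer of $Q$;
- disjoint cells $Q_e$, one for each edge $e=\{i,k\}$, such that $Q_e$ meets $\bigcup_jV_j$ exactly in two opposite faces, one in $V_i$ and one in $V_k$.

To obtain these sets, draw the tree in the plane on a large scale, with axis-parallel polygonal edges. A tree does not separate the plane, so its vertices can be joined to the boundary of a large square by disjoint arcs. Thicken the drawing and multiply it by $[0,1]^{d-2}$. Then select one cell in a straight part of each edge, and assign the two remaining parts of the edge to its endpoints. This is where $d\ge2$ is essential.

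From now on $V_o$ also includes $\mathcal A\setminus Q$. Let $W$ be the part of $Q$ not covered by the $V_i$ and $Q_e$.

For $e=\{i,k\}$, let $\tau\in[0,1]$ be the coordinate in $Q_e$ that runs from $V_i$ to $V_k$. Put
$$j_e=c_{ik}-c_{ki},\qquad \sigma_e=\frac{c_{ik}-c_{ki}}{\log c_{ik}-\log c_{ki}},$$
with $\sigma_e=c_{ik}$ if the two flows are equal. Note that $\sigma_e\ge\min(c_{ik},c_{ki})$. Given numbers $\zeta_i,\zeta_k$, the function $v_e(\tau)$ defined by
$$\sigma_ev_e'-j_ev_e=c_{ki}\zeta_k-c_{ik}\zeta_i,\qquad v_e(0)=\zeta_i \tag{6.3}$$
satisfies $v_e(1)=\zeta_k$.

There is a bounded divergence-free field $\mathbf J$, supported in the cells of the $V_i$ and $Q_e$, which equals $j_e\partial_\tau$ on $Q_e$. Indeed, the net flux into each $V_i$ is zero, so it can be routed along a spanning tree of the cells of $V_i$. Inside each cell, interpolate every component linearly between the fluxes through the two corresponding faces.

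For small $\ell>0$ define, on $\mathcal A$,
$$\sigma_\ell=\begin{cases}\ell^{-1}|y|^{1-d}&\text{on }V_o,\\ \ell^{-2}\pi_i/|V_i|&\text{on }V_i,\ i\ne o,\\ \sigma_e&\text{on }Q_e,\\ \ell&\text{on }W.\end{cases}$$
Choose a smooth $\tilde\sigma_\ell\ge\sigma_\ell$, equal to $\sigma_\ell$ outside $Q$, and a mollification $\tilde{\mathbf J}_\ell$ of $\mathbf J$ compactly supported in $\mathcal A\cap\{y_1>0\}$, such that
$$\|\tilde\sigma_\ell-\sigma_\ell\|_{L^{d+1}}+\|\tilde{\mathbf J}_\ell-\mathbf J\|_{L^{d+1}}\le\ell^2. \tag{6.4}$$

Define the plant $X_\ell$ by changing $X$ on $\Sigma=\ell\mathcal A$ to
$$m_\ell\,d{\rm vol}=\ell^{2-d}\tilde\sigma_\ell(x/\ell)\,dx,\qquad J_\ell\,d{\rm vol}=\ell^{1-d}\tilde{\mathbf J}_\ell(x/\ell)\,dx .$$
Outside $\ell Q$ the weight is unchanged. In the variable $y=x/\ell$, the contribution of $\Sigma$ to $T_z(u,v)$ is
$$\int_{\mathcal A}\Big(\tilde\sigma_\ell\,g_\ell(\nabla u,\nabla v)-(\tilde{\mathbf J}_\ell\cdot\nabla u)v-z\ell^2\tilde\sigma_\ell uv\Big)dy, \tag{6.5}$$
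where $g_\ell={\rm Id}+O(\ell)$.

### 6.3. Estimates

In this subsection and the next, constants may depend on the network but not on $\ell$. Put $\mathsf E=\int_\Sigma m_\ell|\nabla u|^2$. Let $\xi_i(u)$ be the mean of $u$ on $V_i$ for $i\neq o$, and let $\xi_o(u)$ be its mean on $\mathcal A\cap\{y_1<0\}$.

The Poincaré inequality in the variable $y$ gives
$$\int_{V_i}\big(|\nabla u|^2+|u-\xi_i|^2\big)\le C\ell\,\mathsf E,\qquad \int_{Q_e}|\nabla u|^2\le C\,\mathsf E,\qquad \int_{\mathcal A}\big(|\nabla u|^2+|u-\xi_o|^2\big)\le\frac{C}{\ell}\,\mathsf E. \tag{6.6}$$
By the trace inequality, the mean of $u$ on the face $Q_e\cap V_i$ is $\xi_i+O(\sqrt{\ell\mathsf E})$. From (6.4), (6.6) and the Sobolev inequality,
$$\int_\Sigma m_\ell|u|^2=\sum_{i\ne o}\pi_i|\xi_i|^2+O(\ell)\big(\mathsf E+|\xi_o|^2\big). \tag{6.7}$$

For $e=\{o,i\}$ we have $\sigma_e\ge\alpha\pi_i$. Integrating along $Q_e$ yields
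$$\alpha\pi_i|\xi_i-\xi_o|^2\le2\sigma_e\int_{Q_e}|\nabla u|^2+O(\ell)\,\mathsf E .$$
Sum over $i$, and use (6.7), $|\pi|\le2\kappa$ and $|\xi_o|\le C_d[u]$. This proves (3.4) for small $\ell$.

Next, the forms of $X_\ell$ are bounded uniformly in $\ell$, each in its own norm $\|\cdot\|$. Indeed, on the support of $\mathbf J$ both $\nabla u$ and $v$ are controlled in $L^2(dy)$, by (3.1), (6.6), (6.7) and the Poincaré inequality on $V_i\cup Q_e$. By (6.4), (6.6) and the Sobolev inequality, replacing $\mathbf J$ by $\tilde{\mathbf J}_\ell$ costs $O(\ell)\|u\|\|v\|$. Thus Lemma 3.2(3) holds uniformly in $\ell$.

### 6.4. Convergence

**Step 1. Compactness.** Let $\ell\to0$ along a sequence, and let $\|u_\ell\|$ be bounded. Along a subsequence, $u_\ell\to u$ weakly in $H^1_{\rm loc}(M\setminus\{p\})$ and $\xi_i(u_\ell)\to\xi_i$. Here $u\in\mathcal H$ and $\mathcal E(u)\le\liminf\mathcal E(u_\ell)$.

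By (3.1), $u_\ell(p)\to u(p)=\xi_o$. By Rellich's theorem, (3.2) and (6.7),
$$\|u_\ell\|_2^2\to\|u\|_2^2+\sum_{i\ne o}\pi_i|\xi_i|^2. \tag{6.8}$$

**Step 2. Test functions.** Let $v\in\mathcal T$ and $\zeta\in\mathbb C^Y$, with $\zeta_o=v(p)$. Fix a Lipschitz function of $y\in\mathcal A$ that equals $\zeta_i$ on $V_i$ and $v_e$ on $Q_e$. Let $v_\ell$ be this function on $\Sigma$, and $v$ elsewhere. Then $\|v_\ell\|$ is bounded.

Insert $u_\ell$ and $v_\ell$ in (6.5). By (6.4) and (6.6), the smoothing errors tend to zero, and so do the first two terms on $W$ and on the $V_i$. On $Q_e$, identity (6.3) shows that the first two terms contribute
$$\int_{Q_e}(\sigma_ev_e'-j_ev_e)\,\partial_\tau u_\ell+o(1)\ \longrightarrow\ (c_{ki}\zeta_k-c_{ik}\zeta_i)(\xi_k-\xi_i).$$
Summing over the edges gives $\zeta\cdot\mathbf L\xi$. Hence, if $z_\ell\to z$,
$$T^{X_\ell}_{z_\ell}(u_\ell,v_\ell)\to T^X_z(u,v)+\zeta\cdot(\mathbf L-z\mathbf D)\xi. \tag{6.9}$$

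**Step 3. Schur complements.** Let $\Pi$ be the map (A.1) for $X$ and $\nu'$, and put $\Pi_\ell u=(\Pi u,(\xi_i(u))_{i\ne o})$. By (6.8) and (A.2), for small $\ell$,
$$\mathcal E(u)\ge(4\nu'+7)\|u\|_2^2\quad\text{on }\ker\Pi_\ell .$$
So $T_z^{X_\ell}$ is uniformly coercive on $\ker\Pi_\ell$, and the corresponding Schur complement $\mathbf K_\ell(z)$ is defined. The functions $v_\ell$ provide a uniformly bounded right inverse of $\Pi_\ell$. Therefore the lifts of a fixed vector are bounded, locally uniformly in $z$.

Apply Step 1 to these lifts, and then (6.9). Since $\mathcal T$ is dense, every limit solves the corresponding problem for the form on the right of (6.9). That problem has a unique solution. Consequently, locally uniformly on $\mathbb H$,
$$\mathbf K_\ell(z)\to\mathbf K(z):=K(z)+\mathbf L-z\mathbf D .$$
Here $o$ is identified with the first index of $K$, and the matrices are extended by zero.

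We have $\det\mathbf K=(\chi+\Psi\chi^\circ)\Gamma$ and $\det\mathbf K^\circ=\chi^\circ\Gamma$. The proposition now follows from Lemma 6.1 and (P1), on taking $X'=X_\ell$ with $\ell$ small. $\square$

## 7. The limit

### 7.1. Proof of Proposition 3.6

Taking $u=1$ in (3.4) shows that the masses $\int m_j$ are bounded and that $\int m<\infty$. Summing (3.4) over the shells and using (3.1) and (3.2), we obtain a function $\eta(r)\to0$, as $r\to0$, such that
$$\int_{B_r}m_j|u|^2\le\eta(r)\,\|u\|^2_{\mathcal H(m_j)}. \tag{7.1}$$
This holds for all $j$ and also for the limit weight. In particular, $\mathcal H(m)\subset L^2(m)$ is compact.

**Step 1. Energy inequality.** Let $u$ belong to the domain of $A$. On the shell $\Sigma_j'=\{2s_j<|x|<4s_j\}$ we have $m=m_0$ and $J=0$.

Let $c_j$ be the mean of $u$ on $\Sigma'_j$. These numbers are bounded, by (3.1) and the Poincaré inequality. Let $\vartheta$ be a smooth cutoff equal to $0$ on $[0,2]$ and to $1$ on $[4,\infty)$, and put
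$$w_j=c_j+\vartheta(|x|/s_j)(u-c_j)\in\mathcal T .$$
Then $w_j\to u$ in $L^2(m)$, and
$$\int_{\Sigma_j'}m|\nabla w_j|^2\le C\int_{\Sigma'_j}m|\nabla u|^2\to0 .$$

The restriction of $J$ to $M\setminus B_{4s_j}$, extended by zero, is smooth and divergence-free. Hence $\operatorname{Re}\int uJ\cdot\nabla\bar w_j=0$. Testing with $\bar w_j$ and letting $j\to\infty$ gives
$$\operatorname{Re}\int m\,(Au)\,\bar u\ge\tfrac12\mathcal E(u)-\tfrac12\|u\|_2^2. \tag{7.2}$$
In particular, $1+A$ is injective.

**Step 2. Convergence of the resolvents.** Let $A_j$ be the operator of $X_j$, and consider on $L^2({\rm vol})$ the operators
$$\mathsf R_j=m_j^{1/2}(1+A_j)^{-1}m_j^{-1/2}.$$
Let $g_j\to g$ weakly, possibly along a subsequence, and put $u_j=m_j^{-1/2}\mathsf R_jg_j$. By (3.3), the norms $\|u_j\|_{\mathcal H(m_j)}$ are bounded.

On each compact subset of $M\setminus\{p\}$ we eventually have $(m_j,J_j)=(m,J)$. By Rellich's theorem and (7.1), a subsequence satisfies $m_j^{1/2}u_j\to m^{1/2}u$ strongly in $L^2({\rm vol})$, with $u\in\mathcal H(m)$. Passing to the limit against $v\in\mathcal T$ gives $(1+A)u=m^{-1/2}g$.

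Thus $1+A$ is bijective. The operator $\mathsf R=m^{1/2}(1+A)^{-1}m^{-1/2}$ is compact, by (7.2), and $\mathsf R_jg_j\to\mathsf Rg$ strongly whenever $g_j\to g$ weakly. It follows that
$$\|\mathsf R_j-\mathsf R\|\to0 .$$
Norm convergence of compact operators implies convergence of their nonzero eigenvalues, with algebraic multiplicities [15, Chapter IV].

**Step 3. The semigroup.** By (7.2) and the Lumer–Phillips theorem, $-A$ generates a strongly continuous semigroup. Clearly $A1=0$.

The form of each $X_j$ is real and satisfies $a(u^+,u^-)=0$. So its resolvents at $\lambda\ge1$ preserve positivity [19, Chapter 2]. By Step 2, the same is true for $A$, and hence for $e^{-tA}$.

It remains to prove compactness. Put $u(t)=e^{-t(1+A)}f$. By (7.2), $\|u(t)\|_2$ is nonincreasing, and $\int_0^\infty\|u(t)\|^2dt\le\|f\|_2^2$.

Since $\mathcal H(m)\subset L^2(m)$ is compact, for each $\epsilon>0$ there is a finite-rank orthogonal projection $\mathsf P$ with $\|u\|_2^2\le\epsilon\|u\|^2+\|\mathsf Pu\|_2^2$. Therefore
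$$t\,\|u(t)\|_2^2\le\epsilon\|f\|_2^2+\int_0^t\|\mathsf Pu(t')\|_2^2\,dt',$$
first for $f$ in the domain of $A$ and then for all $f$. Along a weakly null sequence of initial data, the integral tends to zero by dominated convergence. As $\epsilon$ is arbitrary, $e^{-tA}$ is compact. $\square$

### 7.2. Proof of Theorem 2.2

Run the induction of Section 3.3 with $\Lambda=\varnothing$, and stop when $\nu_{j+1}>R$. By (I3), the plant $X_{j+1}=(m,J,\beta)$ has exactly one eigenvalue in $\mathbb H(\nu_{j+1})$, namely $0$.

For small $\delta$, replace $m$ inside $B_\delta$ by a weight comparable to $\delta^{1-d}$, so that the new weight $m^\delta$ is smooth and positive on $M$. The resulting drift is smooth on $M$.

Estimates (3.1) and (3.2) remain valid at radii larger than $\delta$. Together with the Poincaré inequality on $B_{2\delta}$, they give (7.1) for $m^\delta$, uniformly in $\delta$. The argument of Step 2 above shows that the resolvents converge in norm to that of $X_{j+1}$ as $\delta\to0$.

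The fields $J/m^\delta+\beta$ are uniformly bounded. So the eigenvalues in $\mathbb H(R)$ stay in a fixed compact set. For small $\delta$ there is therefore exactly one of them, counted with multiplicity, and it is $0$. $\square$

## Appendix A. Proof of Lemma 3.2

**Assertion 1.** For $u\in\mathcal H$, the map $r\mapsto u(r\,\cdot)$ belongs to $H^1((0,r_0);L^2(\mathbb S^{d-1}))$. It therefore has a limit at $r=0$. The angular part of the energy carries the factor $r^{-2}$, which forces this limit to be a constant. This constant is $u(p)$.

The cutoff used in Step 1 of Section 7.1 shows that $\mathcal T$ is dense. Compactness of the embedding follows from Rellich's theorem and (3.2).

The field $J/m$ is bounded, and $\int uJ\cdot\nabla v=-\int(J\cdot\nabla u)v$. Hence $a$ is bounded and $\operatorname{Re}\int uJ\cdot\nabla\bar u=0$. Inequality (3.3) follows from $|\beta|\le1$.

**Assertion 2.** By compactness, there are linearly independent real functions $e_1,\dots,e_n\in C_c^\infty(M\setminus\{p\})$ such that the surjective map
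$$\Pi u=\Big(u(p),\int e_1u,\dots,\int e_nu\Big) \tag{A.1}$$
satisfies
$$\mathcal E(u)\ge(4\nu+8)\|u\|_2^2\quad\text{on }\ker\Pi. \tag{A.2}$$
By (3.3), $T_z$ is coercive on $\ker\Pi$ for $\operatorname{Re}z\le\nu+1$.

By the Lax–Milgram lemma, for $\xi,\zeta\in\mathbb C^{n+1}$ there are unique *lifts* $u_\xi,v_\zeta\in\mathcal H$ such that $\Pi u_\xi=\xi$, $\Pi v_\zeta=\zeta$, and both $T_z(u_\xi,\cdot)$ and $T_z(\cdot,v_\zeta)$ vanish on $\ker\Pi$. The Schur complement $K(z)$ is defined by
$$T_z(u_\xi,v)=\Pi v\cdot K(z)\xi,\qquad\text{equivalently}\qquad T_z(u,v_\zeta)=\zeta\cdot K(z)\Pi u .$$
It is real and holomorphic in $z$. It also depends holomorphically on small complex perturbations of $\beta$. Derivatives of the lifts belong to $\ker\Pi$, which gives (5.1).

Let $K^\circ$ be $K$ with its first row and column removed. It is the Schur complement of the killed problem.

Block elimination shows that $T_z$ is equivalent to $K(z)\oplus{\rm Id}$ through invertible holomorphic factors. Hence the order of a zero of $\chi=\det K$ is the algebraic multiplicity of the corresponding eigenvalue; see [21]. The same holds for $\chi^\circ=\det K^\circ$ and the killed problem. Cramer's rule gives $F=\chi/\chi^\circ$.

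This argument applies equally when further real functionals are added to $\Pi$, as in Section 6.4. It needs only surjectivity and coercivity on the kernel.

**Assertion 3.** Combine (3.3) with $|\operatorname{Im}a(u,\bar u)|\le C\|u\|^2$. For $z\in\mathbb H(\nu)$ with $|z|$ large, this gives
$$|T_z(u,\bar u)|\ge c\big(\mathcal E(u)+|z|\,\|u\|_2^2\big). \tag{A.3}$$
Such a $z$ is thus neither an eigenvalue nor a killed eigenvalue.

By (3.1), for $r\le r_0$,
$$|u(p)|^2\le C\big(r\,\mathcal E(u)+r^{-1}\|u\|_2^2\big).$$
Take $r=|z|^{-1/2}$ and $u=u_z$. Since $F(z)=T_z(u_z,\bar u_z)$, inequality (A.3) gives $|F(z)|\ge c|z|^{1/2}$. Finally,
$$|F(z)|=|T_z(u_z,1)|\le C|z|^{1/2}\big(\mathcal E(u_z)+|z|\,\|u_z\|_2^2\big)^{1/2}\le C|z|^{1/2}|F(z)|^{1/2},$$
so that $|F(z)|\le C|z|$. $\square$
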